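\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Differential ideals and principal subspaces for Andrews--Gordon identities of arbitrary rank}
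\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all coprime integers $1<a<b$, we construct an explicit finitely generated differential ideal in $a-1$ variables whose Hilbert--Poincar\'e series is a Rogers--Ramanujan product of type $A_{a-1}$ and modulus $a+b$. For $a=2$ it is the ideal of arcs of a fat point. For $b=ka+1$, the quotient is the subspace of the level $k$ vacuum module of $\widehat{\mathfrak{sl}}_a$ generated by the centralizer of a regular nilpotent element. This extends a theorem of Feigin and Stoyanovsky to all ranks. The proofs use iterated residues, vertex operators, Quot schemes, and a recent $q$-series identity of Huang, Lau and Ono.
\end{abstract}

\maketitle

\section{Introduction}

A partition identity asserts that two families of integer partitions, described by unrelated conditions, have the same generating function. A basic example is due to Gordon~\cite{Go}. For $r\geq2$, the partitions of $n$ in which $j$ and $j+1$ never occur more than $r-1$ times in total are as numerous as those with no part congruent to $0,\pm r$ modulo $2r+1$. With the notation $(q)_n=(1-q)\cdots(1-q^n)$, the analytic form found by Andrews~\cite{A74} is
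\begin{equation}\label{eq:AG}
\sum_{n_1\geq\dots\geq n_{r-1}\geq0}\frac{q^{n_1^2+\dots+n_{r-1}^2}}{(q)_{n_1-n_2}\cdots(q)_{n_{r-2}-n_{r-1}}(q)_{n_{r-1}}}=\prod_{\substack{m\geq1\\ m\not\equiv0,\pm r \bmod 2r+1}}\frac1{1-q^m}.
\end{equation}
The case $r=2$ is the first Rogers--Ramanujan identity.

The series~\eqref{eq:AG} comes from a ring. In $\C[x,x',x'',\dots]$, give weight $i$ to $x^{(i-1)}$, and let $[x^r]$ be the differential ideal generated by $x^r$. The quotient is the ring of functions on the space of arcs of the fat point $x^r=0$. Bruschek, Mourtada and Schepers~\cite{BMS} showed that its Hilbert--Poincar\'e series is~\eqref{eq:AG}; see also~\cite{FF}. Feigin and Stoyanovsky~\cite{FS} met the same ring as the principal subspace of the level $r-1$ vacuum module of $\widehat{\mathfrak{sl}}_2$. Afsharijoo, Dousse, Jouhet and Mourtada~\cite{ADJM} obtained companions to Gordon's identities from the expected lexicographic leading ideal of $[x^r]$, and asked whether other identities arise from differential ideals. Ait El Manssour and Pogudin~\cite{AP} then determined that leading ideal, and proved that $x,x',\dots,x^{(h-1)}$ generate a subalgebra of dimension $r^h$.

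All of this belongs to the root system $A_1$. Identities of type $A_2$ are given in~\cite{ASW,FFW,W}. Sum sides for every rank were proposed by Huang, Jiang and Oblomkov~\cite{HJO}, and we now recall them. Fix coprime integers $1<a<b$. Let $\Gamma=a\N+b\N$ and $G=\N\setminus\Gamma$, so that $G$ has $\delta=(a-1)(b-1)/2$ elements. For $\bn=(n_g)_{g\in G}$, put $|\bn|=\sum_gn_g$ and
\begin{equation}\label{eq:Q}
Q(\bn)=\sum_{g,g'\in G}K(g'-g)\,n_gn_{g'},\qquad K(s)=\one_{s\geq0}-\one_{s\geq a}-\one_{s\geq b}+\one_{s\geq a+b}.
\end{equation}
For $h\geq1$, define
\begin{equation}\label{eq:N}
N_h(z,q)=\sum_{\bn}z^{|\bn|}q^{Q(\bn)}\prod_{g\in G}\left[{n_{g+b}-n_{g-a}\atop n_g-n_{g-a}}\right]_q,
\qquad\text{where }\left[{n\atop k}\right]_q=\frac{(q)_n}{(q)_k(q)_{n-k}}.
\end{equation}
The sum is over the integer vectors with $0\leq n_g\leq n_{g'}\leq h$ whenever $g,g'\in G$ and $g'-g\in\Gamma$. In the product we set $n_j=h$ for $j\in\Gamma$ and $n_j=0$ for $j<0$. This is the polynomial $N_{a,b;h}(q,z)$ of~\cite{HJO}, in the form given in~\cite[Section~2]{HLO}. Write $N_\infty$ for its coefficientwise limit as $h\to\infty$. The following was conjectured in~\cite{HJO} and proved in~\cite[Corollary~1.2]{HLO}.

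\begin{Theorem}[Huang--Lau--Ono]\label{th:HLO}
For coprime $1<a<b$, the series $N_\infty(1,q)$ is equal to
$$P_{a,b}(q):=\prod_{m\geq1}(1-q^m)^{-\rho(m)},\qquad \rho(m)=\min\{a,\dist(am,(a+b)\Z)\}-1+\one_{(a+b)\mid m}.$$
\end{Theorem}

For $(a,b)=(2,2r-1)$ this is~\eqref{eq:AG}. In general, $P_{a,b}$ is a normalized character of the minimal model $\mathcal W_a(a,a+b)$, see~\cite{HJO}. The purpose of this article is to find what replaces the ideal $[x^r]$, and the principal subspace, when $a$ is arbitrary.

We work in the ring
$$\cR=\C[x_{m,i}:m,i\geq1],\qquad \partial x_{m,i}=i\,x_{m,i+1},\qquad x_m(u):=\sum_{i\geq1}x_{m,i}u^{i-1}=e^{u\partial}x_{m,1}.$$
The variable $x_{m,i}$ has \emph{charge} $m$ and \emph{weight} $i$. In Hilbert--Poincar\'e series $HP(z,q)$, the charge is recorded by $z$ and the weight by $q$. Let $\Lambda_n$ be the ring of symmetric polynomials in $n$ variables. For $f\in\Lambda_n$ and $h\geq1$, set
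\begin{equation}\label{eq:E}
E_n^{(h)}(f)=\sum_{\mu=(\mu_1,\dots,\mu_\ell)\vdash n}\frac1{\mathsf z_\mu}\Res\; f(\underbrace{u_1,\dots,u_1}_{\mu_1},\dots,\underbrace{u_\ell,\dots,u_\ell}_{\mu_\ell})\prod_{j=1}^{\ell}\frac{x_{\mu_j}(u_j)}{u_j^{h\mu_j}},\qquad E_n:=E_n^{(1)}.
\end{equation}
Here $\mathsf z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$, and $\Res$ extracts the coefficient of $(u_1\cdots u_\ell)^{-1}$.

Call \emph{diagram} a subset $\lambda$ of $\Gamma\cap[0,2\delta)$ which, together with an element $\gamma$, contains every $\gamma'\in\Gamma$ such that $\gamma-\gamma'\in\Gamma$. Diagrams are in bijection with the Dyck paths in an $a\times b$ rectangle, so there are $\frac1{a+b}\binom{a+b}{a}$ of them. A diagram with $n$ elements is a point of $\C^n/S_n$. Let $I_n\subset\Lambda_n$ be spanned by the top degree forms of the symmetric polynomials which vanish at all these points. We define
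$$\cJ_{a,b}:=\text{the differential ideal of $\cR$ generated by the $E_n(f)$, for $n\geq1$ and $f\in I_n$.}$$

\begin{Theorem}\label{th:main}
Let $1<a<b$ be coprime. The ideal $\cJ_{a,b}$ contains all $x_{m,i}$ with $m\geq a$, and modulo these variables it is finitely generated as a differential ideal. Moreover
$$HP_{\cR/\cJ_{a,b}}(z,q)=N_\infty(z,q),\qquad\text{and hence}\qquad HP_{\cR/\cJ_{a,b}}(1,q)=P_{a,b}(q).$$
\end{Theorem}

For $(a,b)=(2,2r-1)$ we recover $[x^r]$. For $(a,b)=(3,4)$ we find that the quotient by
$$[\,xy,\;y^2,\;x^4+3(y')^2\,]$$
has Hilbert--Poincar\'e series $\prod_{n\geq0}\big((1-q^{7n+1})^2(1-q^{7n+3})(1-q^{7n+4})(1-q^{7n+6})^2\big)^{-1}$.

When $b\equiv1 \bmod a$, the quotient has a description which mentions neither diagrams nor generators. Let $L_k$ be the integrable vacuum module of level $k\geq1$ of $\widehat{\mathfrak{sl}}_a$, with highest weight vector $v$. Let $e$ be the $a\times a$ nilpotent Jordan block, whose centralizer in $\mathfrak{sl}_a$ has basis $e,e^2,\dots,e^{a-1}$. The operators $e^m\otimes t^{-i}$ commute, and we put
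$$W_{a,k}:=\C[\,e^m\otimes t^{-i}:1\leq m<a,\ i\geq1\,]\cdot v\ \subset L_k.$$

\begin{Theorem}\label{th:lie}
For all $a\geq2$ and $k\geq1$, the assignment $x_{m,i}\mapsto e^m\otimes t^{-i}$ induces an isomorphism
$$\cR/\cJ_{a,ka+1}\simeq W_{a,k}.$$
In particular, the graded dimension of $W_{a,k}$ is the infinite product $P_{a,ka+1}(q)$, of modulus $(k+1)a+1$.
\end{Theorem}

The case $a=2$ is the theorem of Feigin and Stoyanovsky. For $a\geq3$, the space $W_{a,k}$ is smaller than the usual principal subspace, which is generated by all positive root currents. Its finite dimensional analogue appears in the work of Ginzburg~\cite{Gi}.

Both theorems are deduced together with a finite version. Let $\cF_h\subset\cR/\cJ_{a,b}$ be spanned by the classes of all $E_n^{(h)}(f)$, with $n\geq0$ and $f\in\Lambda_n$.

\begin{Theorem}\label{th:finite}
The spaces $\cF_1\subset\cF_2\subset\cdots$ exhaust $\cR/\cJ_{a,b}$, and $HP_{\cF_h}(z,q)=N_h(z,q)$. In particular,
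$$\dim\cF_h=\left(\frac1{a+b}\binom{a+b}{a}\right)^h.$$
\end{Theorem}

For $a=2$, the space $\cF_h$ is the subalgebra generated by $x,\dots,x^{(h-1)}$. We then recover the dimension $r^h$ of~\cite{AP}, and $N_h$ counts partitions by their successive Durfee squares.

Let us say what is not proved here. Theorem~\ref{th:HLO} is quoted, and it is used only to pass from $N_\infty(1,q)$ to the product. For $a\geq3$ our generators involve derivatives, so we do not obtain $P_{a,b}$ from the arc space of a fat point. We also give no monomial leading ideal.

The article has the following plan. Section~\ref{sec:outline} introduces a family of iterated residues and states Theorem~\ref{th:dual}, which describes the dual of the quotient ring by means of them. In Section~\ref{sec:lie} we recognize some of these residues as matrix coefficients of $L_k$. In Section~\ref{sec:geom} we show that they span the homology of certain Quot schemes, whose Betti numbers are given by $N_h$. Section~\ref{sec:proof} links the Quot schemes to the differential ideal and completes the proofs. Some open questions are collected in Section~\ref{sec:final}.

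\section{Residues, Quot schemes and proof strategy}\label{sec:outline}

We first gather the polynomials~\eqref{eq:E} into one generating function. For $\Psi=\sum_j\Psi_ju^j\in\C((u^{-1}))$, put
\begin{equation}\label{eq:gen}
c_{m,i}(\Psi)=\frac1m\Res u^{i-1}\Psi(u)^m,\qquad \cE(\Psi)=\exp\Big(\sum_{m,i\geq1}c_{m,i}(\Psi)\,x_{m,i}\Big).
\end{equation}
The series $\cE(\Psi)$ lies in the completion of $\cR$. For $\psi\in\C[u]$, write $\psi^{\otimes n}=\psi(u_1)\cdots\psi(u_n)$. These products span $\Lambda_n$, and linear forms on $\Lambda_n$ are the same thing as homogeneous polynomial functions of $\psi$ of degree $n$. Expanding the exponential gives
\begin{equation}\label{eq:expand}
\cE(\psi/u^h)=\sum_{n\geq0}E_n^{(h)}(\psi^{\otimes n}).
\end{equation}
If $f$ is homogeneous, then $E_n^{(h)}(f)$ has charge $n$ and weight $hn-\deg f$. Note also that
\begin{equation}\label{eq:var}
E_m(u_1^{m-1}+\dots+u_m^{m-1})=x_{m,1}.
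\end{equation}

By a \emph{form of bidegree $(n,w)$} we mean a possibly infinite linear combination $R$ of the monomials $\Psi_{j_1}\cdots\Psi_{j_n}$ with $j_1+\dots+j_n=-w$. Only finitely many of them are nonzero on a given $\Psi$, and $R$ is determined by its values on Laurent polynomials. Let $h\geq1$, $S=\C[t_1,\dots,t_h]$ and $D(u)=(u-t_1)\cdots(u-t_h)$. Expanding $1/D$ in powers of $u^{-1}$, we define an $S$-linear map and a linear form by
$$R^T:S\otimes\Lambda_n\to S,\quad R^T(\psi^{\otimes n})=R(\psi/D),\qquad\qquad R^{(h)}:\Lambda_n\to\C,\quad R^{(h)}(\psi^{\otimes n})=R(\psi/u^h).$$
Thus $R^{(h)}$ is the value of $R^T$ at $t=0$. It is supported in degree $hn-w$.

Let $\cR^*$ be the bigraded dual of $\cR$. An element $\chi\in\cR^*$ of charge $n$ and weight $w$ gives a form $\Psi\mapsto\chi(\cE(\Psi))$ of bidegree $(n,w)$. Such forms are called \emph{local}. By~\eqref{eq:expand} we have $\chi^{(h)}=\chi\circ E_n^{(h)}$.

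\begin{Lemma}\label{lem:inj}
If $\chi\in\cR^*$ has bidegree $(n,w)$ with $w\leq h$, and $\chi^{(h)}=0$, then $\chi=0$.
\end{Lemma}

\begin{proof}
The form $\chi(\cE(\Psi))$ is a polynomial in the $c_{m,i}(\Psi)$ with $i\leq h$, and this polynomial is nonzero if $\chi\neq0$. The differential of $\psi\mapsto c_{m,i}(\psi/u^h)$ at $\psi=1$ is the coefficient of $u^{hm-i}$. The integers $hm-i$ with $m\geq1$ and $1\leq i\leq h$ are distinct. Hence these functions of $\psi$ are algebraically independent.
\end{proof}

From now on we identify $\chi$ with the corresponding local form.

\begin{ex}\label{ex:2}
Let $(a,b)=(2,2r-1)$. There is one diagram with $n$ elements if $n<r$, and none otherwise. So $I_n$ contains all forms of positive degree, and contains $1$ exactly when $n\geq r$. By~\eqref{eq:var}, $\cJ_{2,2r-1}$ contains the $x_{m,i}$ with $m\geq2$. Modulo these, $E_n(f)=f(0)x_{1,1}^n/n!$. We obtain the ideal $[x^r]$, with $x=x_{1,1}$.
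\end{ex}

\begin{ex}
Let $(a,b)=(3,4)$. The nonempty diagrams are $\{0\}$, $\{0,3\}$, $\{0,4\}$ and $\{0,3,4\}$. The values $n\leq2$ give no relation, and $\cJ_{3,4}$ contains the $x_{m,i}$ with $m\geq3$. Modulo these, each $E_n(f)$ is a polynomial in $x=x_{1,1}$, $y=x_{2,1}$ and $y'=x_{2,2}$. We find
$$E_3\Big(\sum_iu_i\Big)=xy,\qquad E_4\Big(\sum_{i<j}u_iu_j\Big)=\frac{y^2}2,\qquad E_4(1)=\frac{x^4}{24}+\frac{x^2y'}4+\frac{(y')^2}8.$$
The ideal $[xy,y^2]$ contains $yy'$, $x^2y'$, $x(y')^2$ and $(y')^3$. It follows that all other generators lie in $[xy,y^2,x^4+3(y')^2]$, which is the ideal announced in the introduction.
\end{ex}

It is convenient to work in a slightly more general setting. Let $(\alpha,\beta,c)$ be any triple of positive integers. Grade $\C[X,Y]$ by $\deg X=\alpha$ and $\deg Y=\beta$, and let
$$B=\C[X,Y]/(X^iY^j:\alpha i+\beta j\geq c).$$
Different triples may give the same algebra $B$, and this will be the source of Theorem~\ref{th:lie}. Let $Z_B(h,n)$ be the projective variety of quotient modules of $B^{\oplus h}$ of dimension $n$. It carries a tautological bundle $\cV$ of rank $n$. Evaluating symmetric polynomials on the Chern roots of $\cV$ gives a ring homomorphism
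\begin{equation}\label{eq:kirwan}
\Lambda_n\longrightarrow H^*(Z_B(h,n)),
\end{equation}
where coefficients are always complex. We will see that it is surjective, so that $H_*(Z_B(h,n))$ is a space of linear forms on $\Lambda_n$. Let $I_n^B$ be the kernel of~\eqref{eq:kirwan} for $h=1$. Let $\cJ_B$ be the differential ideal generated by the $E_n(f)$ with $f\in I_n^B$. For the triple $(a,b,2\delta)$ we will see that $\cJ_B=\cJ_{a,b}$.

Finally we introduce the residues. Define $K(s)$ as in~\eqref{eq:Q}, with $(\alpha,\beta)$ in place of $(a,b)$. For $\bn=(n_0,\dots,n_{c-1})\in\N^c$, put $Q(\bn)=\sum_{d,d'}K(d-d')n_dn_{d'}$. Take variables $u_{d,i}$, for $0\leq d<c$ and $1\leq i\leq n_d$, and set
\begin{equation}\label{eq:omega}
\omega_\bn=\prod_d\prod_{i\neq j}(u_{d,i}-u_{d,j})\prod_{d>d'}\prod_{i,j}(u_{d,i}-u_{d',j})^{K(d-d')}.
\end{equation}
The factors with negative exponent are expanded in nonnegative powers of $u_{d',j}$. For a polynomial $\phi$ which is symmetric in each group $u_{d,1},\dots,u_{d,n_d}$, define
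\begin{equation}\label{eq:R}
R_{\bn,\phi}(\Psi)=\Res\;\phi\,\omega_\bn\prod_{d,i}\Psi(u_{d,i}).
\end{equation}
If $\phi$ is homogeneous, this is a form of bidegree $(|\bn|,Q(\bn)+\deg\phi)$. Let $\cH_{\alpha,\beta,c}$ be the span of all these forms. We write $\cJ_B^\perp\subset\cR^*$ for the annihilator of $\cJ_B$.

\begin{Theorem}\label{th:dual}
For every triple $(\alpha,\beta,c)$, we have $\cJ_B^\perp=\cH_{\alpha,\beta,c}$. For every $h\geq1$, the map $\chi\mapsto\chi^{(h)}$ sends the part of bidegree $(n,w)$ of this space onto $H_{2(hn-w)}(Z_B(h,n))$. It is bijective when $w\leq h$.
\end{Theorem}

The idea of the proof is to deform $u^h$ into $D(u)$. For distinct $t_1,\dots,t_h$, the series $\cE(\psi/D)$ splits into $h$ translates of $\cE(\psi/u)$. In the same way, the equivariant cohomology of $Z_B(h,n)$ splits into tensor products of $h$ spaces $H^*(Z_B(1,n_i))$. Since equivariant cohomology is a free $S$-module, nothing is lost when the points $t_i$ collide. A degeneration from distinct points also gives the upper bound in~\cite{AP}. The function $\cE(\psi/u)$ is modelled on the formulas for multiplicative classes of tautological bundles on Hilbert schemes~\cite{Le,BN}, although we do not use these formulas.

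\section{Connection between the residues and affine Lie algebras}\label{sec:lie}

Fix $a\geq2$ and $k\geq1$. Let $\pi:\cR\to L_k$ be the linear map obtained by letting $x_{m,i}$ act on $v$ as $e^m\otimes t^{-i}$. Its image is $W_{a,k}$.

\begin{Proposition}\label{prop:lie}
We have $(\ker\pi)^\perp=\cH_{1,k,k(a-1)}$. In particular, for every $c\geq1$, the space $\cH_{1,1,c}$ is spanned by local forms.
\end{Proposition}

\begin{proof}
The space $(\ker\pi)^\perp$ consists of the functions $\Psi\mapsto\sigma(\pi\cE(\Psi))$, where $\sigma$ runs over the graded dual of $L_k$. We compute $\pi\cE(\Psi)$.

Let $\mathfrak n$ be the Lie algebra of strictly upper triangular matrices. Grade $L_k$ by weight and by charge, a root vector of height $m$ having charge $m$. Let $\overline L$ be the product of the bigraded pieces of nonnegative charge. The affine cocycle vanishes on $\mathfrak n$, so $\mathfrak n\otimes\C((t^{-1}))$ acts on $\overline L$. It acts by operators which raise the charge. Their exponentials are therefore defined and obey the Campbell--Hausdorff formula, which gives an action of the group of unitriangular matrices over $\C((t^{-1}))$.

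We have $(1-\Psi(t)e)^{-1}=\exp(\sum_m\frac1m\Psi(t)^me^m)$. The operators $e^m\otimes t^j$ commute, and they kill $v$ for $j\geq0$. Hence $\pi\cE(\Psi)=(1-\Psi e)^{-1}v$. For $0\leq d\leq a-2$, let $e_d$ be the elementary matrix in position $(a-1-d,a-d)$, and let $\theta_d$ be the corresponding simple root. Since $(1-\Psi e)^{-1}=(1+\Psi e_{a-2})\cdots(1+\Psi e_0)$, we get
\begin{equation}\label{eq:fact}
\pi\cE(\Psi)=\exp(e_{a-2}\otimes\Psi)\cdots\exp(e_0\otimes\Psi)\,v.
\end{equation}
Here $e_d\otimes\Psi=\Res e_d(u)\Psi(u)$, with $e_d(u)=\sum_j(e_d\otimes t^j)u^{-j-1}$.

Suppose first that $k=1$. For the triple $(1,1,a-1)$ we have $K(1)=-1$ and $K(s)=0$ for $s\geq2$. In the Frenkel--Kac realization~\cite{FK} of $L_1$, the currents $e_d(u)$ are, up to sign, the vertex operators of the roots $\theta_d$. Their product is given by
$$\prod_ie_{a-2}(u_{a-2,i})\cdots\prod_ie_0(u_{0,i})\,v=\pm\,\omega_\bn\,\exp\Big(\sum_{d,i}\sum_{j\geq1}\frac{u_{d,i}^j}{j}\,\theta_d\otimes t^{-j}\Big)\otimes\mathrm e^{\sum n_d\theta_d}.$$
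The $\theta_d\otimes t^{-j}$ are algebraically independent in the Fock space. So as $\sigma$ runs over the dual of the sector $\sum n_d\theta_d$, its pairing with this vector runs over all $\phi\,\omega_\bn$, where $\phi$ is a polynomial in the power sums of each group of variables. By~\eqref{eq:fact}, the functions $\sigma(\pi\cE(\Psi))$ span $\cH_{1,1,a-1}$.

For general $k$, embed $L_k$ in $L_1^{\otimes k}$ by $v\mapsto v^{\otimes k}$. Then $\pi\cE(\Psi)$ is the $k$-th tensor power of the corresponding vector of level one. Hence $(\ker\pi)^\perp$ is spanned by the products of $k$ elements of $\cH_{1,1,a-1}$. For the triple $(1,k,k(a-1))$, we have $K(k)=-1$ and $K(s)=0$ for all other $s\geq1$. Thus $\omega_\bn$ is a product of $k$ kernels of level one, one for each class of $d$ modulo $k$. So the same products span $\cH_{1,k,k(a-1)}$.
\end{proof}

\section{Geometric connection between the residues and the sums $N_h$}\label{sec:geom}

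In this section we fix a triple $(\alpha,\beta,c)$ and integers $h\geq1$, $n\geq0$. We write $Z=Z_B(h,n)$ and $W=\C^h$.

\subsection{A stratification}
Let $M$ be the moduli space of quadruples $(B_1,B_2,I,J)$, where $V$ is a vector space of dimension $n$, $B_1,B_2\in\End V$, $I:W\to V$ and $J:V\to W$. We require that $[B_1,B_2]+IJ=0$, and that $I(W)$ generates $V$ under $B_1,B_2$. We use the following known facts, for which we refer to~\cite[Section~3]{NY} and~\cite{MN}.
\begin{itemize}
\item The variety $M$ is smooth and projective over its affine quotient. Its tangent space is the middle cohomology of a complex
\begin{equation}\label{eq:adhm}
\End V\hookrightarrow(\End V)^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(V,W)\twoheadrightarrow\End V.
\end{equation}
\item The central fibre $P\subset M$ is given by $J=0$ and $B_1,B_2$ nilpotent. It parametrizes the quotient modules of $\C[X,Y]\otimes W$ of dimension $n$ supported at the origin. Its inclusion in $M$ is a homotopy equivalence.
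\item The ring $H^*(M)$ is generated by the Chern classes of the tautological bundle $\cV$ \cite[Theorem~1.2]{MN}.
\end{itemize}

Let $s\in\C^*$ act by $(s^\alpha B_1,s^\beta B_2,I,s^{\alpha+\beta}J)$. The affine quotient is contracted to its origin as $s\to0$. So $P$ is the set of points which have a limit as $s\to\infty$. For $V\in P$, let $V_{\geq d}$ be the image of the elements of $\C[X,Y]\otimes W$ of degree at least $d$. The limit of $V$ is the graded module $\bigoplus_dV_{\geq d}/V_{\geq d+1}$.

For a sequence $\bn=(n_d)_{d\geq0}$ with sum $n$, let $F_\bn$ be the set of graded quotients with Hilbert function $\bn$. Let $U_\bn\subset P$ be the set of points whose limit lies in $F_\bn$. The $F_\bn$ are open and closed in the fixed locus of $M$, hence smooth and projective. By~\cite{BB}, $U_\bn$ is an affine bundle over $F_\bn$.

At a point of $F_\bn$, the tangent space to $U_\bn$ is the part of nonpositive weight of the cohomology of~\eqref{eq:adhm}. In the six summands of~\eqref{eq:adhm}, this part consists of the maps which raise the degree by at least $0$; $\alpha$, $\beta$, $0$, $\alpha+\beta$; and $\alpha+\beta$ respectively. As $W$ sits in degree $0$, the summand $\Hom(V,W)$ contributes nothing. Therefore $U_\bn$ is smooth of pure dimension
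\begin{equation}\label{eq:dim}
\dim U_\bn=hn-Q(\bn).
\end{equation}

A module $V\in P$ is a $B$-module if and only if $V_{\geq c}=0$. So $Z$ is the union of the $U_\bn$ with $\bn$ supported in $[0,c)$. Put $\ell(\bn)=\sum_ddn_d=\sum_{d\geq1}\dim V_{\geq d}$. Each $\dim V_{\geq d}$ is lower semicontinuous. Hence the union of the strata with $\ell(\bn)\leq L$ is closed, and the strata with $\ell(\bn)=L$ are open and closed in their union.

\begin{Proposition}\label{prop:strat}
The ring $H^*(U_\bn)$ is generated by the Chern classes of the bundles $V_{\geq d}/V_{\geq d+1}$. The map~\eqref{eq:kirwan} is surjective, and
\begin{equation}\label{eq:betti}
\sum_j\dim H_{2j}(Z)\,q^{hn-j}=\sum_{\bn\in\N^c,\ |\bn|=n}q^{Q(\bn)}\sum_j\dim H^{2j}(F_\bn)\,q^j.
\end{equation}
\end{Proposition}

\begin{proof}
The cohomology of $M$ is even. So $H^*_{\C^*}(M)$ is free over $H^*_{\C^*}(\mathrm{pt})=\C[\hbar]$, and it is generated over $\C[\hbar]$ by the equivariant Chern classes of $\cV$. By the localization theorem, setting $\hbar=1$ gives a surjection onto $H^*(F_\bn)$. On $F_\bn$, the equivariant Chern classes of $\cV$ are polynomials in $\hbar$ and in the ordinary Chern classes of the graded pieces of $\cV$. This proves the first assertion.

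In particular, each $U_\bn$ has only even Borel--Moore homology. Filtering by $\ell(\bn)$, we see that the same holds for $Z$ and for $P\setminus Z$, and that the long exact sequences break into short ones. Formula~\eqref{eq:betti} now follows from~\eqref{eq:dim} and Poincar\'e duality on $U_\bn$. Moreover $H_*(Z)\to H_*(P)=H_*(M)$ is injective, so $H^*(M)\to H^*(Z)$ is surjective.
\end{proof}

The torus $T=(\C^*)^h$ acts on $W$, with weights $t_1,\dots,t_h$, and hence on $Z$. By Proposition~\ref{prop:strat}, $H^*_T(Z)$ is a free $S$-module, its fibre at $t=0$ is $H^*(Z)$, and the map $S\otimes\Lambda_n\to H^*_T(Z)$ is surjective. Denote its kernel by $\cK_{h,n}$. The quotient by $\cK_{h,n}$ being free, we have the following property.
\begin{equation}\label{eq:special}
\text{For every $t\in\C^h$, the specialization of $\cK_{h,n}$ at $t$ is the kernel of }\Lambda_n\to H^*_T(Z)\otimes_S\C_t.
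\end{equation}

\subsection{Residues as homology classes}
The next proof uses a tower of Grassmannian bundles, in the spirit of~\cite{Ne}.

\begin{Proposition}\label{prop:tower}
Let $R$ run over the forms $R_{\bn,\phi}\in\cH_{\alpha,\beta,c}$ with $|\bn|=n$. Then each $R^T$ vanishes on $\cK_{h,n}$, and the linear forms $R^{(h)}$ span $H_*(Z)$.
\end{Proposition}

\begin{proof}
Fix $\bn\in\N^c$ with $|\bn|=n$. Let $\mathcal Y$ be the space of isomorphism classes of the following data:
\begin{itemize}
\item a filtered space $V=V^0\supset V^1\supset\dots\supset V^c=0$ with $\dim V^d/V^{d+1}=n_d$;
\item operators $B_1,B_2$, not required to commute, with $B_1V^d\subset V^{d+\alpha}$ and $B_2V^d\subset V^{d+\beta}$;
\item a map $I:W\to V$ such that $V=I(W)+B_1V+B_2V$.
\end{itemize}
Put $V_{(d)}=V/V^{d+1}$, with $V_{(d)}=0$ for $d<0$. The maps $I,B_1,B_2$ give a surjection $W\oplus V_{(d-\alpha)}\oplus V_{(d-\beta)}\to V_{(d)}$. Its composition with the projection to $V_{(d-1)}$ depends only on the data induced on $V_{(d-1)}$. Let $A_d$ be the kernel of this composition. Extending the data from $V_{(d-1)}$ to $V_{(d)}$ amounts to choosing a quotient $\cV_d=V^d/V^{d+1}$ of $A_d$ of rank $n_d$. So $\mathcal Y$ is a tower of Grassmannian bundles, possibly empty.

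Let $u_{d,i}$ be the $T$-equivariant Chern roots of $\cV_d$, and $P_d(u)=\prod_i(u-u_{d,i})$. The monic polynomial whose roots are the Chern roots of $A_d$ is
$$C_d(u)=D(u)\prod_{d'\leq d-\alpha}P_{d'}(u)\prod_{d'\leq d-\beta}P_{d'}(u)\prod_{d'<d}P_{d'}(u)^{-1}.$$
The push-forward along step $d$ of the tower sends a symmetric polynomial $\Phi$ in the $u_{d,i}$ to
$$\frac1{n_d!}\Res\;\Phi\,\frac{\prod_{i\neq j}(u_{d,i}-u_{d,j})}{\prod_iC_d(u_{d,i})},$$
expanded in the $u_{d,i}^{-1}$. Indeed, the sum of the residues is the usual localization formula on a Grassmannian. The expression is zero when $n_d$ exceeds the rank of $A_d$.

The commutator $[B_1,B_2]$ is a section of the bundle $\cN$ of endomorphisms which raise the filtration by at least $\alpha+\beta$. The Euler class of $\cN$ is the product of the $u_{d,i}-u_{d',j}$ over $d-d'\geq\alpha+\beta$. Pushing forward step by step, and comparing with~\eqref{eq:omega}, we obtain
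\begin{equation}\label{eq:int}
R^T_{\bn,\phi}(f)=\Big(\prod_dn_d!\Big)\int_{\mathcal Y}\mathrm{eu}(\cN)\,\phi\,f\qquad(f\in S\otimes\Lambda_n).
\end{equation}

Let $\widetilde U\subset\mathcal Y$ be the zero locus of the commutator. Forgetting the filtration gives a proper equivariant map $p:\widetilde U\to Z$. The class $\mathrm{eu}(\cN)\cap[\mathcal Y]$ comes from the localized Euler class $[\widetilde U]^{\mathrm{vir}}\in H_*^T(\widetilde U)$, see~\cite[Section~14.1]{Fu}. By~\eqref{eq:int}, $R^T_{\bn,\phi}$ is a nonzero constant times the pairing with $p_*(\phi\cap[\widetilde U]^{\mathrm{vir}})\in H_*^T(Z)$. This proves the first assertion.

Now set $t=0$. At every point of $\widetilde U$ we have $V_{\geq d}\subset V^d$ for all $d$. So $p$ maps the open set where these inclusions are all equalities bijectively onto $U_\bn$. It maps the complement to strata with a smaller value of $\ell$. The dimension of $\mathcal Y$ minus the rank of $\cN$ is $hn-Q(\bn)$, which is $\dim U_\bn$ by~\eqref{eq:dim}. Hence, by~\cite[Proposition~14.1]{Fu}, $p_*[\widetilde U]^{\mathrm{vir}}$ restricts on $U_\bn$ to a combination of all its components with positive coefficients. By Proposition~\ref{prop:strat} and Poincar\'e duality, the classes $p_*(\phi\cap[\widetilde U]^{\mathrm{vir}})$ therefore restrict onto the whole Borel--Moore homology of $U_\bn$. By induction on $\ell(\bn)$, these classes span $H_*(Z)$.
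\end{proof}

\subsection{The triple $(a,b,2\delta)$}
The fixed loci are now the poset flag varieties which Huang, Jiang and Oblomkov~\cite{HJO} found in a different Quot scheme, and we repeat their count. The description of $H^*(Z_B(1,n))$ by top degree forms is an instance of a classical principle~\cite{Ca}.

\begin{Proposition}\label{prop:ab}
For $(\alpha,\beta,c)=(a,b,2\delta)$, we have $I_n^B=I_n$ for all $n$, so that $\cJ_B=\cJ_{a,b}$. Moreover
$$\sum_{n,j}\dim H_{2j}(Z_B(h,n))\,z^nq^{hn-j}=N_h(z,q).$$
\end{Proposition}

\begin{proof}
Since $2\delta<ab$, the monomials $X^iY^j$ of $B$ have distinct degrees. These degrees are the elements of $\Gamma\cap[0,2\delta)$. Hence the fixed points of $\C^*$ on $Z_B(1,n)$ are the diagrams $\lambda$ with $n$ elements. At $\lambda$, the Chern roots of $\cV$ are the $\gamma\hbar$ with $\gamma\in\lambda$, for a suitable choice of the sign of $\hbar$.

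By Proposition~\ref{prop:strat}, $H^*_{\C^*}(Z_B(1,n))$ is a quotient of $\Lambda_n[\hbar]$ and is free over $\C[\hbar]$. It embeds in the equivariant cohomology of the fixed points. So it is the quotient of $\Lambda_n[\hbar]$ by the homogenized vanishing ideal of the diagrams. Setting $\hbar=0$ gives $I_n^B=I_n$.

For an integer $\gamma$, it is classical that $\gamma\in\Gamma$ if and only if $2\delta-1-\gamma\notin\Gamma$. So we may index the monomial of degree $\gamma$ by $g=2\delta-1-\gamma\in G$. This turns $Q(\bn)$ into the quadratic form~\eqref{eq:Q}. A graded quotient of $B\otimes W$ is a family of subspaces $S_g\subset W^*$, dual to its graded pieces, such that
$$S_{g-a}\subset S_g\subset S_{g+b}\qquad(g\in G).$$
Here $S_j=0$ for $j<0$ and $S_j=W^*$ for $j\in\Gamma$.

Choose the $S_g$ in the order of increasing exponent of $Y$, and then of decreasing exponent of $X$. When we reach $g$, the spaces $S_{g-a}$ and $S_{g+b}$ have been chosen, and they are nested. These are the only constraints on $S_g$ at that stage. Thus $F_\bn$ is a tower of Grassmannian bundles, whose Poincar\'e polynomial is the product in~\eqref{eq:N}. The result follows from~\eqref{eq:betti}.
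\end{proof}

\section{A factorization criterion and proof of the main theorems}\label{sec:proof}

We come back to an arbitrary triple $(\alpha,\beta,c)$. The following criterion is the only place where the differential structure of $\cR$ is used.

\begin{Proposition}\label{prop:criterion}
Let $\chi\in\cR^*$ have charge $n$. Then $\chi\in\cJ_B^\perp$ if and only if, for every $h\geq1$, the map $\chi^T$ vanishes on $\cK_{h,n}$.
\end{Proposition}

\begin{proof}
Fix $h$. The map $\chi^T$ has polynomial values, so its vanishing on $\cK_{h,n}$ can be tested at generic points $t\in\C^h$. Let $t$ be such a point, with distinct coordinates. The fixed locus of $T$ in $Z_B(h,n)$ is the disjoint union of the products $Z_B(1,n_1)\times\dots\times Z_B(1,n_h)$ with $n_1+\dots+n_h=n$. By~\eqref{eq:special} and the localization theorem, the specialization of $\cK_{h,n}$ at $t$ is the kernel of the map
$$\Lambda_n\longrightarrow\bigoplus_{n_1+\dots+n_h=n}\ \bigotimes_{i=1}^h\Lambda_{n_i}/I^B_{n_i},\qquad\psi^{\otimes n}\longmapsto\Big(\bigotimes_i\psi(t_i+u)^{\otimes n_i}\Big).$$
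Hence $\chi^T$ vanishes on this kernel if and only if the function $\psi\mapsto\chi(\cE(\psi/D))$ is a linear combination of products
\begin{equation}\label{eq:prod}
\prod_{i=1}^h\xi_i\big(\psi(t_i+u)^{\otimes n_i}\big),
\end{equation}
where each $\xi_i$ is a linear form on $\Lambda_{n_i}$ which vanishes on $I^B_{n_i}$.

Consider the power series
$$\psi_i(u)=\frac{\psi(t_i+u)}{\prod_{j\neq i}(t_i-t_j+u)}\in\C[[u]].$$
The space $I^B_{n_i}$ is an ideal which contains all forms of large degree. Multiplying $\psi(t_i+u)$ by a fixed invertible series therefore preserves the space of admissible $\xi_i$. So we may replace $\psi(t_i+u)$ by $\psi_i$ in~\eqref{eq:prod}. By the Chinese remainder theorem, the truncations of $\psi_1,\dots,\psi_h$ to any given order can be chosen independently.

On the other hand, the residues in~\eqref{eq:gen} for $\Psi=\psi/D$ are the sums of the local residues at $t_1,\dots,t_h$. Since $x_m(t_i+u)=e^{t_i\partial}x_m(u)$, formula~\eqref{eq:expand} gives
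$$\chi(\cE(\psi/D))=\sum_{n_1+\dots+n_h=n}\chi\Big(\prod_{i=1}^he^{t_i\partial}E_{n_i}(\psi_i^{\otimes n_i})\Big).$$
Comparing with~\eqref{eq:prod}, we see that $\chi^T$ vanishes on $\cK_{h,n}$ if and only if
$$\chi\Big(\prod_{i=1}^he^{t_i\partial}E_{n_i}(f_i)\Big)=0$$
identically in $t$, for all $f_i\in\Lambda_{n_i}$ such that $f_i\in I^B_{n_i}$ for at least one $i$.

Expand in powers of $t$. The condition says that $\chi$ kills each product $\partial^{j_1}E_{n_1}(f_1)\cdots\partial^{j_h}E_{n_h}(f_h)$ in which some $f_i$ lies in $I^B_{n_i}$. These products belong to $\cJ_B$. By~\eqref{eq:var}, the other $h-1$ factors can be arbitrary variables $x_{m,i}$. So, as $h$ varies, the products span $\cJ_B$.
\end{proof}

\begin{Lemma}\label{lem:local}
The space $\cH_{\alpha,\beta,c}$ is spanned by local forms.
\end{Lemma}

\begin{proof}
Let $R=R_{\bn,\phi}$ have bidegree $(n,w)$, with $n\geq1$, and let $h\geq\max(w,1)$. By Proposition~\ref{prop:tower}, $R^{(h)}$ lies in $H_*(Z_B(h,n))$, hence in $H_*(P)$. Now $P$ is the variety $Z_{B'}(h,n)$ for the algebra $B'=\C[X,Y]/(X,Y)^n$ of the triple $(1,1,n)$. Apply Proposition~\ref{prop:tower} to this triple, and then Proposition~\ref{prop:lie}. We get $\chi_h\in\cR^*$ of bidegree $(n,w)$ such that $R(\psi/u^h)=\chi_h(\cE(\psi/u^h))$ for all $\psi\in\C[u]$.

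Since $\psi/u^h=u\psi/u^{h+1}$, we have $\chi_{h+1}^{(h)}=\chi_h^{(h)}$. Lemma~\ref{lem:inj} gives $\chi_{h+1}=\chi_h$. Thus $R$ agrees with a single local form on all Laurent polynomials, and hence is equal to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
By Lemma~\ref{lem:local}, $\cH_{\alpha,\beta,c}$ is a subspace of $\cR^*$. By Propositions~\ref{prop:tower} and~\ref{prop:criterion}, it is contained in $\cJ_B^\perp$.

Let $\chi\in\cJ_B^\perp$ have bidegree $(n,w)$. Then $\chi^T$ vanishes on $\cK_{h,n}$ by Proposition~\ref{prop:criterion}. Using~\eqref{eq:special} at $t=0$, we see that $\chi^{(h)}$ factors through $H^*(Z_B(h,n))$. So in bidegree $(n,w)$ we have maps
$$\cH_{\alpha,\beta,c}\ \subset\ \cJ_B^\perp\ \longrightarrow\ H_{2(hn-w)}(Z_B(h,n)).$$
The composite is surjective for every $h$, by Proposition~\ref{prop:tower}. For $h\geq w$ the second map is injective, by Lemma~\ref{lem:inj}. It is then bijective, and the inclusion is an equality.
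\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Take the triple $(a,b,2\delta)$, so that $\cJ_B=\cJ_{a,b}$ by Proposition~\ref{prop:ab}. The inclusion $\cF_h\subset\cF_{h+1}$ follows from~\eqref{eq:expand} and $\psi/u^h=u\psi/u^{h+1}$. Since $\chi^{(h)}=\chi\circ E_n^{(h)}$, the part of $\cF_h$ of bidegree $(n,w)$ is dual to the image of the map $\chi\mapsto\chi^{(h)}$ on $\cJ_{a,b}^\perp$. Theorem~\ref{th:dual} and Proposition~\ref{prop:ab} give $HP_{\cF_h}=N_h$. They also show that $\cF_h$ contains every element of weight at most $h$.

Finally, by localization, the total dimension of $\bigoplus_nH^*(Z_B(h,n))$ is the $h$-th power of that of $\bigoplus_nH^*(Z_B(1,n))$. The latter is the number of diagrams.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m\geq a$. We have $Y^{a-1}=0$ in $B$, because $b(a-1)\geq2\delta$. So $\C[X,Y]/(X,Y^m)$ is not a quotient of $B$, and $Z_B(1,m)$ is a proper closed subset of the punctual Hilbert scheme of length $m$. The latter is irreducible of dimension $m-1$ by~\cite{Br}. Hence $I_m$ contains all forms of degree $m-1$, and~\eqref{eq:var} gives $x_{m,1}\in\cJ_{a,b}$.

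By~\eqref{eq:E}, the polynomials $E_n(f)$ involve only the variables $x_{m,i}$ with $i\leq m$. Modulo the variables with $m\geq a$, they lie in the Noetherian ring $\C[x_{m,i}:i\leq m<a]$. Finitely many of the generators of $\cJ_{a,b}$ therefore suffice.

Letting $h\to\infty$ in Theorem~\ref{th:finite} gives $HP_{\cR/\cJ_{a,b}}=N_\infty$. The product formula is then Theorem~\ref{th:HLO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lie}]
Let $b=ka+1$, so that $2\delta=ka(a-1)$. For $i,j\geq0$, we claim that
$$ai+bj<2\delta\quad\Longleftrightarrow\quad i+kj<k(a-1).$$
Indeed $ai+bj=a(i+kj)+j$, which gives the direct implication. For the converse, note that the inequality on the right forces $j<a$.

So the triples $(a,b,2\delta)$ and $(1,k,k(a-1))$ define the same algebra $B$. By Proposition~\ref{prop:ab}, Theorem~\ref{th:dual} for the second triple, and Proposition~\ref{prop:lie}, we obtain
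$$\cJ_{a,ka+1}^\perp=\cJ_B^\perp=\cH_{1,k,k(a-1)}=(\ker\pi)^\perp.$$
Hence $\ker\pi=\cJ_{a,ka+1}$. The graded dimension is given by Theorem~\ref{th:main}.
\end{proof}

\section{Remarks and open problems}\label{sec:final}

We end with four questions suggested by these results.

The first concerns leading ideals. For $a=2$, two monomial orders lead to Gordon's partitions and to the companions of~\cite{ADJM}. By Theorem~\ref{th:main}, any monomial leading ideal of $\cJ_{a,b}$ gives a family of partitions with $a-1$ colours whose generating function is $P_{a,b}$. It would be interesting to describe one such family for all $a$.

The second concerns arc spaces. Delete from each generator $E_n(f)$ the terms which contain a derivative. The remaining polynomials generate the differential ideal of an arc space; for $(a,b)=(3,4)$ it is $[xy,y^2,x^4]$. This ideal is contained in the leading ideal of $\cJ_{a,b}$ for the filtration by the number of factors, and we do not know whether the two are always equal. The question is close to the classical freeness of $\mathcal W_a(a,a+b)$, which our method does not settle. See~\cite{EH} for $a=2$, and~\cite{AD} for a recent affine analogue.

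The third concerns other products. The ideals $(x^i,[x^r])$ give all the identities of Gordon, and~\cite{HJO} conjectures product formulas for deformations of $N_\infty$ by linear terms. One should look for the corresponding initial conditions on $\cJ_{a,b}$. One of these conjectures predicts that $N_\infty(q,q)$ is the vacuum character of $\mathcal W_a(a,a+b)$. For $b=ka+1$, this suggests that $W_{a,k}$ is a degeneration of that algebra, realized inside $L_k$ by the Urod construction of~\cite{BFL,ACF}. Proving this could give a Lie theoretic proof of Theorem~\ref{th:HLO} in these cases.

Finally, the definition of $W_{a,k}$ makes sense for any simple Lie algebra, with the centralizer of a regular nilpotent element in place of the powers of $e$. Is its graded dimension always an infinite product with periodic exponents?

\begin{thebibliography}{99}

\bibitem{ADJM} P. Afsharijoo, J. Dousse, F. Jouhet and H. Mourtada, \emph{New companions to the Andrews--Gordon identities motivated by commutative algebra}, Adv. Math. 417 (2023), 108946.

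\bibitem{AP} R. Ait El Manssour and G. Pogudin, \emph{Multiplicity structure of the arc space of a fat point}, Algebra Number Theory 18 (2024); arXiv:2111.10446.

\bibitem{A74} G. E. Andrews, \emph{An analytic generalization of the Rogers--Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. USA 71 (1974), 4082--4085.

\bibitem{ASW} G. E. Andrews, A. Schilling and S. O. Warnaar, \emph{An $A_2$ Bailey lemma and Rogers--Ramanujan-type identities}, J. Amer. Math. Soc. 12 (1999), 677--702.

\bibitem{ACF} T. Arakawa, T. Creutzig and B. Feigin, \emph{Urod algebras and translation of W-algebras}, Forum Math. Sigma 10 (2022).

\bibitem{AD} T. Arakawa and X. Dai, \emph{Classical freeness of affine vertex algebras of $\mathfrak{sl}_2$ at boundary admissible levels}, arXiv:2609.33348.

\bibitem{BFL} M. Bershtein, B. Feigin and A. Litvinov, \emph{Coupling of two conformal field theories and Nakajima--Yoshioka blow-up equations}, Lett. Math. Phys. 106 (2016), 29--56.

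\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{BN} S. Boissi\`ere and M. A. Nieper-Wi{\ss}kirchen, \emph{Universal formulas for characteristic classes on the Hilbert schemes of points on surfaces}, J. Algebra 315 (2007), 924--953.

\bibitem{Br} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem{BMS} C. Bruschek, H. Mourtada and J. Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. 30 (2013), 9--38.

\bibitem{Ca} J. B. Carrell, \emph{Orbits of the Weyl group and a theorem of DeConcini and Procesi}, Compositio Math. 60 (1986), 45--52.

\bibitem{EH} J. van Ekeren and R. Heluani, \emph{Chiral homology of elliptic curves and the Zhu algebra}, Comm. Math. Phys. 386 (2021), 495--550.

\bibitem{FFW} B. Feigin, O. Foda and T. A. Welsh, \emph{Andrews--Gordon type identities from combinations of Virasoro characters}, Ramanujan J. 17 (2008), 33--52.

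\bibitem{FF} B. Feigin and E. Frenkel, \emph{Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities}, Adv. Soviet Math. 16 (1993), 139--148.

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{FK} I. B. Frenkel and V. G. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980), 23--66.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Gi} V. Ginzburg, \emph{Perverse sheaves on a loop group and Langlands' duality}, arXiv:alg-geom/9511007.

\bibitem{Go} B. Gordon, \emph{A combinatorial generalization of the Rogers--Ramanujan identities}, Amer. J. Math. 83 (1961), 393--399.

\bibitem{HJO} Y. Huang, R. Jiang and A. Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

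\bibitem{HLO} Y. Huang, K. Lau and K. Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.

\bibitem{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem{MN} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018), 161--187.

\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Lectures on instanton counting}, in Algebraic structures and moduli spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 31--101.

\bibitem{Ne} A. Negu\c t, \emph{Moduli of flags of sheaves and their K-theory}, Algebr. Geom. 2 (2015), 19--43.

\bibitem{W} S. O. Warnaar, \emph{The $A_2$ Andrews--Gordon identities and cylindric partitions}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 715--765.

\end{thebibliography}

\end{document}
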